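\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ext}{\Sigma_{\rm ext}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\dvol}{d{\rm vol}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dive}{div}

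\title{\bf Ruling out invariant Hadamard states\\ via a quantum ergoregion instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract}.
We consider a real scalar field of arbitrary mass on a smooth, stationary, globally hyperbolic spacetime with an asymptotically flat end, whose Killing field fails to be timelike on a spatially compact set. We assume that the squared norm of the Killing field has a simple zero at one point of the outer ergosurface. We prove that, in \emph{every} Hadamard state, the time average of a renormalized local energy tends to $+\infty$. In particular no Hadamard state is stationary. No analyticity, additional symmetry or information on growing modes is needed, and the result covers both horizonless bodies with an ergoregion and non-singular black holes with a non-degenerate outer horizon. As a consequence, on a generic stationary, asymptotically flat spacetime whose Killing field is timelike outside a spatially compact set, invariant Hadamard states exist either for all values of the mass or for none, according to whether or not the Killing field is timelike everywhere.}

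\section{Introduction}

In the algebraic formulation of quantum field theory, a free field on a globally hyperbolic spacetime is specified in two stages. One builds a $*$-algebra of observables from the classical dynamics, and one then selects a state on it. The first stage is canonical and the second is not. The accepted physical requirement on a state is the Hadamard condition \cite{KW,Rad}, which makes it possible to renormalize the stress-energy tensor and all other Wick polynomials \cite{HW}.

Hadamard states always exist \cite{FNW} and they can be constructed by pseudodifferential methods \cite{GW,GOW}. Much less is known about those which share the symmetries of the background. Dappiaggi and Drago \cite{DD} asked whether an invariant Hadamard state for one value of the mass yields one for the other values, with massive fields on asymptotically flat spacetimes as the application in view. Their extended M\o ller operator achieves this for the isometries which preserve a cut-off in time. Time translations require an adiabatic limit, which has been controlled between static theories \cite{DD,DG}.

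If the Killing field $T$ which generates the time translations is everywhere timelike, one can turn to the ground state \cite{Kay,SV}. The difficult case is that in which $T$ is timelike near infinity but spacelike somewhere, so that there is an \emph{ergoregion}. The energy is then indefinite. This does not by itself exclude stationary Hadamard states: the Unruh state of the massless field on Kerr spacetime is one \cite{HK}. The no-go theorem of Kay and Wald \cite{KW} needs a bifurcate Killing horizon, and that of \cite{PSV} concerns KMS states.

For an ergoregion without a horizon, Ashtekar and Magnon \cite{AM} argued in 1975 that particle creation must occur for any choice of vacuum. This was later examined by mode expansions in a model, Kerr spacetime with a mirror \cite{MDO,Kang}; see the introduction of \cite{Kang} for the history. The classical counterpart is the instability of Friedman \cite{Fr}. It was proved by Moschidis \cite{Mos}, who showed, under a unique continuation hypothesis at the ergosurface, that some solution of the wave equation has unbounded energy. Such a statement does not decide the quantum question. Growth of the classical energy is compatible with an invariant Hadamard state, as the boosts of Minkowski spacetime show, because a two-point function controls only half a derivative of the Cauchy data. A related question concerns non-singular black holes, where $T$ is spacelike between an outer and an inner horizon. Their semiclassical behaviour has been computed for particular metrics and states \cite{McM,CDLV}, and the stress-energy tensor at the Cauchy horizon of Reissner-Nordstr\"om-de Sitter spacetime is analysed in \cite{HWZ}. We know of no general theorem in either setting.

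The aim of this paper is to prove one which covers both. We assume that the set where $T$ is not timelike is spatially compact, and that $g(T,T)$ has non-zero differential at one point of its outer boundary. Let $\bn$ be the unit normal to a stationary foliation and $h$ the spatial metric, and put $\varepsilon=\frac12\big((\bn\phi)^2+|d\phi|_h^2+\mu^2\phi^2\big)$ with any $\mu>0$. For a minimally coupled field of mass $\mu$ this is the energy density. Let $f$ be a real test function which has no zeros on the above compact set at time $0$, and let $f_t$ be its time translate. Our main result, Theorem \ref{main}, is that
\begin{equation}\label{intro}
\lim_{\tau\to\infty}\frac1\tau\int_0^\tau\omega\big(:\!\varepsilon\!:(f_t^2)\big)\,dt=+\infty\qquad\text{for every Hadamard state }\omega .
\end{equation}
The field may have any mass $m\geq0$ and the state need not be quasi-free. There is no classical analogue of this statement, since the zero solution is always stationary. It follows that these geometries carry no stationary Hadamard state. They also cannot solve the semiclassical Einstein equation with a massive, minimally coupled scalar field as source, even in a non-stationary state. Finally, the question of \cite{DD} is answered for the isometries preserving $T$ on generic backgrounds of this class (Theorem \ref{class}).

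The proof has three steps. First, if \eqref{intro} fails, a coercive form of Fewster's quantum energy inequality \cite{Few} allows us to average the two-point function over time. This gives a Hilbert space on which the frequency and the charge are commuting self-adjoint operators. The second step is the central one. The ultraviolet behaviour of the state forces spatial cut-offs to commute with the charge up to compact operators. Hence the modes of negative energy form a compact family near infinity, and a theorem of Rellich type shows that they vanish outside the ergosurface. In the third step we show that the ergosurface nevertheless leaks negative energy. Where it is timelike this is tunnelling through a layer described by the Airy function. Where it is null it is the Hawking effect, in the form found by Fredenhagen and Haag \cite{FH}.

The paper is organized as follows. Section 2 contains the geometric setting and the two results on classical solutions which we need. In Section 3 we pass to the algebra of observables and we bound two-point functions by the local energy. In Section 4 we prove \eqref{intro}. In Section 5 we characterize the existence of invariant Hadamard states.

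\section{The ergosurface - Classical configurations}

Let $M=\bR\times\Sigma$, with $\Sigma$ a connected manifold of dimension $n\geq2$, and let
$$g=-N^2dt^2+h_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt).$$
The lapse $N>0$, the shift $\beta$ and the Riemannian metric $h$ are smooth and independent of $t$, and the level sets of $t$ are assumed to be Cauchy surfaces. We put $T\doteq\partial_t$ and $\bn\doteq N^{-1}(T-\beta)$. The field equation is
$$P\phi\doteq(-\Box_g+V)\phi=0,\qquad V\in C^\infty(\Sigma;\bR).$$

\begin{definition}\label{adm}
We call $(M,g,V)$ {\bf admissible} if the following two conditions hold.
\begin{enumerate}
\item A closed subset $\Sigma_\infty\subset\Sigma$ is diffeomorphic to $\{x\in\bR^n\,|\,r\doteq|x|\geq r_0\}$. On it, for some $m\geq0$ and $0<\delta\leq1$, the derivatives of each order $j\geq0$ of $N-1$, $\beta^i$, $h_{il}-\delta_{il}$ and $V-m^2$ are $O(r^{-\delta-j})$.
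\item The set $Z\doteq\{g(T,T)\geq0\}\cup\overline{\{V<0\}}\subset\Sigma$ is compact.
\end{enumerate}
We take $r_0$ so large that $\Sigma_\infty\cap Z=\emptyset$. The {\bf exterior} $\ext$ is the connected component of $\{g(T,T)<0\}$ containing $\Sigma_\infty$, and $\partial\ext$ is the {\bf outer ergosurface}. A point of $\partial\ext$ is {\bf regular} if the differential of $g(T,T)$ does not vanish there.
\end{definition}

Admissibility is assumed throughout. No asymptotic form is prescribed on the other ends of $\Sigma$, if there are any. The potential $V=m^2+\xi\,{\rm Scal}_g$ is allowed whenever it is non-negative outside a compact set.

\begin{remark}\label{examples}
Take $\Sigma=\bR^3$, $N=1$ and $h$ Euclidean, so that $g(T,T)=|\beta|^2-1$. A compactly supported rotational shift with $\sup|\beta|>1$ models a horizonless body with an ergoregion. The shift $\beta=\sqrt{2M_0}\,(r^2+l^2)^{-3/4}x^i\partial_i$ gives the non-singular black hole of Bardeen, whose outer horizon consists of regular points if $0<l^2<16M_0^2/27$. In general, if $0$ is a regular value of $g(T,T)$, then either $T$ is timelike everywhere or $\partial\ext$ is non-empty and all its points are regular. By Sard's theorem this can be arranged by an arbitrarily small, spatially compact change of the lapse.
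\end{remark}

We describe solutions by their Cauchy data $u=(u_0,u_1)=(\phi,\bn\phi)|_{t=0}$. For $O\subset\Sigma$ open, let $\cD(O)\doteq C_0^\infty(O;\bC^2)$ and $\cD\doteq\cD(\Sigma)$. Let $\cH^s\doteq H^s\oplus H^{s-1}$. We use its local version $\cH^s_\loc$ and, for $K$ compact, the space $\cH^s_K$ of data supported in $K$, with norm $\|\cdot\|_s$. The Cauchy evolution $U(t)$ acts continuously on $\cD$ and on each $\cH^s_\loc$. We write $U(t)=e^{-itH}$, where
\begin{equation}\label{H}
Hu=i\big(\beta u_0+Nu_1,\ \dive_h(N\,{\rm grad}_hu_0+u_1\beta)-NVu_0\big).
\end{equation}
The evolution preserves the charge and the energy,
\begin{gather*}
q(u,v)\doteq i\int_\Sigma(\overline{u_0}v_1-\overline{u_1}v_0)\,\dvol_h,\\
E(u)\doteq q(u,Hu)=\int_\Sigma\Big(N\big(|u_1|^2+|du_0|_h^2+V|u_0|^2\big)+2\re(\overline{u_1}\,\beta u_0)\Big)\dvol_h .
\end{gather*}
The form $q$ puts compactly supported data in $\cH^s$ in duality with $\cH^{1-s}_\loc$. The integrand of $E$ dominates $|u_1|^2+|du_0|^2_h$, locally uniformly on $\Sigma\setminus Z$ and uniformly on $\Sigma_\infty$.

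We shall use the standard microlocal splitting into positive and negative frequencies, see for example \cite{GW,GOW}. On any open $O\subset\Sigma$ there are properly supported matrices $c^\pm$ of classical pseudodifferential operators, with $c^++c^-=1$ and with entrywise principal symbols
\begin{equation}\label{cpm}
\frac12\begin{pmatrix}1&\pm i|\xi|_h^{-1}\\ \mp i|\xi|_h&1\end{pmatrix},
\end{equation}
such that, for all compactly supported distributional data $u$, the solution with data $c^\pm u$ has its wavefront set in $\{k\in T^*M\,|\,\pm k(\bn)<0\}$.

Our first goal is to show that a family of solutions with frequencies above $m$ cannot be compact near infinity, unless it vanishes on $\ext$. Define $P(\nu)=P_0+\nu P_1+\nu^2P_2$ by $P(e^{-i\nu t}\psi)=e^{-i\nu t}P(\nu)\psi$. The operator $P_j$ on $\Sigma$ has order $2-j$ and bounded coefficients on $\Sigma_\infty$, and $P_0$ is elliptic where $T$ is timelike. The next lemma is a variant of Rellich's theorem. We prove it with multipliers and exponential weights, in the tradition of \cite{Kato,FrH}.

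\begin{lemma}\label{rellich}
Let $\nu>m$ and let $P(\nu)\psi=0$ on $\ext$. Suppose that $\psi$ is the limit in $H^2_\loc(\ext)$ of smooth functions $\psi_j$ for which the following norms are finite and
$$\|\psi_j\|_{H^1(\Sigma_\infty)}\,\|P(\nu)\psi_j\|_{L^2(\Sigma_\infty)}\to0 .$$
Then $\psi=0$.
\end{lemma}

\begin{proof}
We work on $\Sigma_\infty$ with Lebesgue measure. With $\varrho=|\det g|^{1/2}$ we have
$$L\doteq\varrho P(\nu)=-\nabla_ia^{ij}\nabla_j-b,\qquad\nabla_j=\partial_j+i\nu\frac{g_{tj}}{g_{tt}},\quad a^{ij}=\varrho g^{ij},\quad b=\varrho\Big(\frac{\nu^2}{|g_{tt}|}-V\Big).$$
Here $a^{ij}-\delta^{ij}$ and $b-b_\infty$ decay as in Definition \ref{adm}, where $b_\infty=\nu^2-m^2>0$, and $[\nabla_i,\nabla_j]=O(r^{-1-\delta})$. Put $e(w)=|w|^2+|\nabla w|^2$. For a real vector field $X$ put $\Gamma_X=2X^l\nabla_l+\dive X$, and let $\vartheta$ be a real function. Integration by parts gives
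\begin{align}
\re\langle Lw,(\Gamma_X-\vartheta)w\rangle={}&\int\Big(2a^{ij}(\partial_iX^l)\re(\overline{\nabla_jw}\nabla_lw)-\vartheta a^{ij}\overline{\nabla_iw}\nabla_jw+\vartheta b|w|^2\Big)\notag\\
&+O\Big(\int\big(r^{-1-\delta}|X|+|\partial^2X|+|\partial\vartheta|\big)e(w)\Big).\label{mult}
\end{align}
We use this for smooth $w\in H^1$ supported in $r\geq r_1$, with $r_1>r_0$ large, and for $X/r$, $\partial X$ and $\vartheta$ bounded. The boundary terms on the sphere of radius $r'$ are then $O(r'\int_{r=r'}e(w))$, so they vanish along a sequence $r'\to\infty$. Let $\zeta(r)$ be a cut-off equal to $0$ for $r\leq r_1$ and to $1$ for $r\geq r_1+1$.

We show first that $\psi\in H^1(\Sigma_\infty)$. For $R\geq r_1$ let $\ell(r)=(r^{-\delta}+R^{-\delta})^{-1/\delta}$. Then
$$\ell\leq\min(r,R),\qquad\ell'=(\ell/r)^{1+\delta}\leq\ell/r,\qquad|\ell''|\leq2\ell/r^2,\qquad r^{-1-\delta}\ell=(r^{-\delta}+R^{-\delta})\ell' .$$
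Take $X=\ell\partial_r$ and $\vartheta=\ell'$. The matrix $\partial X$ is symmetric, with eigenvalues $\ell'$ and $\ell/r$. Hence the right hand side of \eqref{mult} is at least
$$\int\ell'\big(|\nabla w|^2+b_\infty|w|^2\big)-C\int r^{-1-\delta}\ell\,e(w)\geq c_0\int\ell'e(w),$$
with $c_0>0$ independent of $R$, once $r_1$ is large. For $w=\zeta\psi_j$ the left hand side is at most
$$CR\,\|L\psi_j\|_{L^2}\|\psi_j\|_{H^1}+C\|\psi_j\|^2_{H^1(r_1\leq r\leq r_1+1)},$$
with $C$ independent of $R$. Letting $j\to\infty$, we find that $\int\ell'e(\zeta\psi)$ is bounded uniformly in $R$. Since $\ell'$ increases to $1$ as $R\to\infty$, the claim follows.

Next we show that $\psi$ vanishes near infinity. Let $\gamma\geq1$. Define $F(r)$ by $F(r_1)=0$ and $F'=\gamma r^{-1/4}\zeta_1(r/R)$, where $\zeta_1\geq0$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Take now $X^j=a^{ij}x_i$ and $\vartheta=1$, and put $W=a^{ij}\partial_iF\partial_jF$ and $\eta=F'/r\geq0$. Then $e^FLe^{-F}=L-W+\Gamma_{\eta X}$, and $\Gamma_{\eta X}=\eta\Gamma_X+X\eta$ is skew-symmetric. Moreover $\re\langle\varphi w,\Gamma_Xw\rangle=-\int(X\varphi)|w|^2$ for real $\varphi$. Therefore
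$$\re\langle e^FLe^{-F}w,(\Gamma_X-1)w\rangle=\re\langle Lw,(\Gamma_X-1)w\rangle+\int\eta|\Gamma_Xw|^2+\int\big(W+XW-X(X\eta)\big)|w|^2 .$$
Since $\partial X=1+O(r^{-\delta})$, the first term on the right is at least $c_0\int e(w)$ by \eqref{mult}. For $r\leq R$ we have $XW=(-\frac12+O(r^{-\delta}))W$ and $|X(X\eta)|\leq C\gamma r^{-5/4}\leq Cr^{-1}(1+W)$. For $r\geq R$ the last bracket is $O(\gamma^2R^{-1/2})$. Thus, with $r_1$ large independently of $\gamma$, and $R$ large depending on $\gamma$, the right hand side is at least $\frac{c_0}2\int|w|^2$.

We apply this to $w=e^F\zeta\psi$, which lies in $H^1$ because $F$ is eventually constant. As $L(\zeta\psi)$ is supported in $r_1\leq r\leq r_1+1$, we obtain
$$e^{2F(r_1+2)}\int_{r\geq r_1+2}|\psi|^2\leq C\gamma\,e^{2F(r_1+1)},$$
with $C$ independent of $\gamma$. The limit $\gamma\to\infty$ gives $\psi=0$ for $r\geq r_1+2$. On the connected set $\ext$ the operator $P(\nu)$ is elliptic with real principal part, so $\psi=0$ there by unique continuation \cite{Ar}.
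\end{proof}

\begin{proposition}\label{compactfamily}
Let $A$ be a bounded self-adjoint operator on a Hilbert space $\cN$. Let $B:\cN\to L^2_\loc(\Sigma)$ be a continuous linear map such that $(t,x)\mapsto(Be^{-itA}v)(x)$ solves $P\phi=0$ for every $v\in\cN$. Then
\begin{enumerate}
\item $B$ is continuous from $\cN$ to $C^\infty(\{g(T,T)<0\})$;
\item if the spectrum of $A$ lies in $(m,\infty)$ and $B$ is compact from $\cN$ to $H^1(\Sigma_\infty)$, then $Bv=0$ on $\ext$ for all $v\in\cN$.
\end{enumerate}
\end{proposition}

\begin{proof}
The field equation reads
\begin{equation}\label{pencil}
P_0B+P_1BA+P_2BA^2=0 .
\end{equation}
Where $P_0$ is elliptic, continuity of $B$ into $H^s_\loc$ therefore implies continuity into $H^{s+1}_\loc$. This proves {\em 1.}

For {\em 2.}, fix $v$ and let $\rho$ be its spectral measure. By {\em 1.}, the map $\varphi\mapsto B\varphi(A)v$ is Hilbert-Schmidt from $L^2(\rho)$ to $H^2(\Omega)$, for every smoothly bounded $\Omega\Subset\ext$. Hence
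$$B\varphi(A)v=\int\varphi(\nu)\psi_\nu\,d\rho(\nu)\quad\text{on }\ext,$$
where $\nu\mapsto\psi_\nu$ lies in $L^2(\rho;H^2(\Omega))$ for all such $\Omega$. By \eqref{pencil}, $P(\nu)\psi_\nu=0$ for $\rho$-almost every $\nu$.

Put $I_\epsilon=[\nu-\epsilon,\nu+\epsilon]$ and $v_\epsilon=\rho(I_\epsilon)^{-1}\one_{I_\epsilon}(A)v$. The Lebesgue-Besicovitch differentiation theorem gives two facts for $\rho$-almost every $\nu$, as $\epsilon\to0$: $Bv_\epsilon\to\psi_\nu$ in $H^2_\loc(\ext)$, and $\epsilon\|v_\epsilon\|^2=\epsilon/\rho(I_\epsilon)$ stays bounded. Then $\epsilon^{1/2}v_\epsilon$ tends weakly to $0$. Indeed, if $\nu$ is an atom of $\rho$, its norm tends to $0$. Otherwise it lies in the range of the projection $\one_{I_\epsilon\setminus\{\nu\}}(A)$, which tends strongly to $0$. Compactness now yields $\|Bv_\epsilon\|_{H^1(\Sigma_\infty)}=o(\epsilon^{-1/2})$. On the other hand, by \eqref{pencil},
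$$P(\nu)Bv_\epsilon=P_1B(\nu-A)v_\epsilon+P_2B(\nu^2-A^2)v_\epsilon=O(\epsilon^{1/2})\quad\text{in }L^2(\Sigma_\infty).$$
Lemma \ref{rellich} shows that $\psi_\nu=0$ for $\rho$-almost every $\nu$, whence $Bv=0$ on $\ext$.
\end{proof}

Our second goal is to construct data which are supported in $\ext$, and which nevertheless have a component of negative charge at positive frequencies.

\begin{proposition}\label{packets}
Suppose that $\partial\ext$ has a regular point and let $O\supset Z$ be open. There are a compact set $K\subset O$, an almost everywhere positive $\sigma\in L^1(\bR)$ and, for large $k\in\mathbb N$, functions $\phi_k\in C^\infty(M)$ supported in $\bR\times K$ with the following properties. Let $u_k(t)$ be the Cauchy data of $\phi_k$ at time $t$. The sequence $u_k(0)$ lies in $\cD(\ext)$ and it is bounded in $\cH^{1/2}_K$. Moreover one of the following alternatives holds for all $s\in\bR$, as $k\to\infty$:
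\begin{enumerate}
\item[(a)] $\displaystyle\int_{|t|\leq k^{-1/3}|s|}\|P\phi_k(t)\|_{H^{-1/2}}\,dt\to0$ \ and \ $\displaystyle q\big(u_k(0),u_k(k^{-1/3}s)\big)\to-\int e^{-is\nu}\sigma(\nu)\,d\nu$;
\item[(b)] $\displaystyle\int_{|t|\leq|s|}\|P\phi_k(t)\|_{H^{-1/2}}\,dt\to0$ \ and \ $\displaystyle q\big(u_k(0),c^-u_k(s)\big)\to-\int e^{-is\nu}\sigma(\nu)\,d\nu$, while $u_k(s)$ tends weakly to $0$ in $\cH^{1/2}_K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Use $x\doteq-g(T,T)=N^2-|\beta|_h^2$ as a coordinate on a small ball in $O$ around the regular point. The half $x>0$ of the ball lies in $\ext$. On $\{x=0\}$ the gradient $\nabla x$ is orthogonal to the null vector $T$. Hence $g^{xx}\geq0$ there, with equality exactly where $\nabla x$ is parallel to $T$.

\smallskip
\noindent{\em Case (a): $\alpha\doteq g^{xx}(p)>0$ at some point $p$ of $\{x=0\}$.} We have $g^{ti}=N^{-2}\beta^i$ and $g^{ij}=h^{ij}-N^{-2}\beta^i\beta^j$. With $\beta_j=h_{jl}\beta^l$ this gives $g^{ij}\beta_j=xN^{-2}\beta^i$. In particular $dx$ and $\beta_jdx^j$ are independent at $p$. Choose coordinates $(x,y,z)$ centred at $p$, with $z\in\bR^{n-2}$ and $dy=\beta_jdx^j$ at $p$, and put $d=|x|+|y|+|z|$. For all spatial indices $j$ we then have
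\begin{equation}\label{coeff}
g^{yy}=x+O(d^2),\qquad g^{yj}=O(d),\qquad g^{ty}=1+O(d),\qquad g^{xx}=\alpha+O(d).
\end{equation}
Let $\mathsf H=\frac12(\alpha\partial_x^2-x)$ on $L^2(\bR)$, let $0\neq a_0\in C_0^\infty((0,\infty))$ and put $a(s,\cdot)=e^{-is\mathsf H}a_0$. After a Fourier transform this evolution is a translation times a polynomial phase, so $s\mapsto a(s,\cdot)$ is smooth with values in the Schwartz space. For $0\neq b\in C_0^\infty(\bR^{n-1})$ define
$$\phi_k=C_k\,e^{-iky}\,a(k^{1/3}t,k^{2/3}x)\,b(k^{1/2}y,k^{1/2}z),$$
with $C_k>0$ chosen so that $\|\phi_k(0)\|_{L^2}=k^{-1/2}$. We also multiply by a fixed cut-off in $x$, equal to $1$ near $0$. For bounded $k^{1/3}t$ this produces only errors $O(k^{-\infty})$. The data $u_k(0)$ involve only $a_0$, $a_0'$ and $\mathsf Ha_0$, hence they are supported in $x>0$.

On the amplitude $e^{iky}\phi_k$, the derivatives $\partial_t$, $\partial_x$ and $\partial_{y,z}$ cost factors $k^{1/3}$, $k^{2/3}$ and $k^{1/2}$ in $L^2$, while multiplication by $d$ gains $k^{-1/2}$. By \eqref{coeff}, the terms of size $k^{4/3}$ in $e^{iky}Pe^{-iky}$ are
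$$k^2x+2ik\partial_t-\alpha\partial_x^2,$$
and their sum annihilates the amplitude. All other terms have size at most $k^{7/6}$. Thus $P\phi_k=e^{-iky}\eta_k$, with $\|\eta_k\|_{L^2}+k^{-1/2}\|\partial_y\eta_k\|_{L^2}=O(k^{2/3})$ for bounded $k^{1/3}t$. For any $\eta$, separating the $y$-frequencies below and above $k/2$ gives
$$\|e^{-iky}\eta\|_{H^{-1/2}}\leq Ck^{-1/2}\big(\|\eta\|_{L^2}+k^{-1/2}\|\partial_y\eta\|_{L^2}\big).$$
Hence $\|P\phi_k(t)\|_{H^{-1/2}}=O(k^{1/6})$, and the integral in (a) is $O(k^{-1/6})$. The same inequality bounds $\bn\phi_k$ in $H^{-1/2}$, and $\phi_k$ is bounded in $H^{1/2}$ by interpolation.

Since $\bn(y)=-N$ at $p$, we have $\bn\phi_k=ikN(p)\phi_k+o(k^{1/2})$ in $L^2$. It follows that
$$q\big(u_k(0),u_k(k^{-1/3}s)\big)\to-2N(p)\,\frac{\langle a_0,e^{-is\mathsf H}a_0\rangle}{\|a_0\|^2}.$$
The Airy transform diagonalizes $\mathsf H$. The spectral measure of $a_0$ has a density proportional to $|\int{\rm Ai}(\alpha^{-1/3}(x+2\nu))a_0(x)dx|^2$. The integral is a non-zero entire function of $\nu$, so the density is positive almost everywhere.

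\smallskip
\noindent{\em Case (b): $g^{xx}=0$ on all of $\{x=0\}$.} Choose coordinates $(x,z)$, with $z\in\bR^{n-1}$. On $\{x=0\}$ we have $\nabla x=2\kappa(z)T$, where $\kappa$ is smooth and has no zeros. We do not need it to be constant. Thus $g^{xt}=2\kappa+O(x)$, $g_{tx}=(2\kappa)^{-1}+O(x)$, and both $g^{xz}$ and $g_{tz}$ are $O(x)$. From $g^{x\mu}g_{\mu t}=0$ and $g_{tt}=-x$ we get $g^{xx}=4\kappa^2x+O(x^2)$. The function $y\doteq xe^{-\kappa(z)t}$ therefore satisfies, for bounded $t$,
$$\nabla^ty=2\kappa e^{-\kappa t}+O(x),\qquad\nabla^xy=2\kappa^2xe^{-\kappa t}+O(x^2),\qquad\nabla^zy=O(x).$$
Consequently $g(\nabla y,\nabla y)=O(x^2)$ and $\Box_gy=O(x)$. Take $0\neq a\in C^\infty_0((0,\infty))$ and a test function $b(z)\neq0$ with small support, and put $\phi_k=a(ky)b(z)$, again with a fixed cut-off in $x$. For bounded $t$ the support lies in $0<x\leq C/k$ and $P\phi_k$ is uniformly bounded. Hence $\|P\phi_k(t)\|_{L^2}=O(k^{-1/2})$.

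Let $\eta(z)$ be the value of $\bn(x)$ on $\{x=0\}$. Since $dx$ is null there, $|\eta|=|dx|_h\neq0$. We have
$$u_k(t)=\big(\phi_k,\eta\,\partial_x\phi_k\big)(t)+O(k^{-1/2})\quad\text{in }\cH^1_K .$$
Since $\phi_k(t)$ is bounded in $H^{1/2}$ and tends to $0$ in $L^2$, the data $u_k(t)$ tend weakly to $0$ in $\cH^{1/2}_K$. Furthermore $q(u_k(0),c^-u_k(s))=\langle\phi_k(0),\Lambda\phi_k(s)\rangle+o(1)$, with $\Lambda$ a classical pseudodifferential operator of order one. By \eqref{cpm}, at $x=0$ and on the covector $\xi\,dx$, the symbol of $c^-$ acts on the vector $(1,i\eta\xi)$ as multiplication by $\one_{\eta\xi>0}$. The principal symbol of $\Lambda$ is therefore $-2(\eta\xi)_+$ there. Rescaling $x$ and $\xi$ by $k$, dominated convergence gives
$$q\big(u_k(0),c^-u_k(s)\big)\to-\frac1\pi\int dz\,|b|^2\sqrt{\det h(0,z)}\int d\xi\,(\eta\xi)_+\,\overline{\widehat a(\xi)}\,e^{\kappa s}\,\widehat a(e^{\kappa s}\xi).$$
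Put $F(\theta)=e^\theta\,\widehat a(\pm e^\theta)$, where $\pm$ is the sign of $\eta$. The inner integral equals
$$|\eta|\int\overline{F(\theta)}F(\theta+\kappa s)\,d\theta=\frac{|\eta|}{2\pi|\kappa|}\int e^{-is\nu}\,|\widehat F(-\nu/\kappa)|^2\,d\nu .$$
As $\widehat a$ is entire, $F$ is not identically zero. It decays exponentially, so $\widehat F$ is real analytic and has isolated zeros. Integration in $z$ gives a density $\sigma$ as required.
\end{proof}

\section{The local energy - Algebra of observables}

Let $G$ be the causal propagator of $P$, and let $\mathcal A$ be the $*$-algebra generated by the smeared fields $\phi(F)$, $F\in C_0^\infty(M)$, subject to the field equation and to the canonical commutation relations. The Cauchy data of $GF$ are denoted by $u_F$. Every element of $\cD$ has this form.

For a state $\omega$ with GNS vector $\Omega_\omega$, put $\Phi(F)\doteq\phi(F)\Omega_\omega$. We call $\omega$ a {\em Hadamard state} if its two-point function $\omega_2$ satisfies the wavefront set condition of \cite{Rad}. We need two consequences. The two-point functions of two Hadamard states differ by a smooth symmetric function. Furthermore, $\Phi$ is a Hilbert space valued distribution whose wavefront set consists of null covectors $k$ with $k(\bn)>0$ \cite{SVW}. Here $\widehat\eta(k)=\int e^{-iky}\eta(y)dy$, and signs are those which make the Minkowski vacuum a Hadamard state.

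The {\em covariances} of $\omega$ are the positive semi-definite Hermitian forms on $\cD$
$$\lambda^+(u_F,u_{F'})\doteq\langle\Phi(F),\Phi(F')\rangle,\qquad\lambda^-(u,v)\doteq\lambda^+(\overline v,\overline u).$$
The commutation relations read $\lambda^+-\lambda^-=q$. We abbreviate $\lambda^\pm(u,u)$ to $\lambda^\pm(u)$. Let $F_t(t',x)=F(t'-t,x)$, and let $\omega^t$ be the composition of $\omega$ with the automorphism $\phi(F)\mapsto\phi(F_t)$. It is a Hadamard state if $\omega$ is, and its covariances are $\lambda^\pm(U(-t)\,\cdot\,,U(-t)\,\cdot\,)$.

\begin{definition}\label{energy}
Fix $\mu>0$, a real $f\in C_0^\infty(M)$ and a reference Hadamard state $\widetilde\omega$. The {\bf local energy} of a Hadamard state $\omega$ is
$$\cE(\omega)\doteq\frac12\int_Mf^2(y)\Big[\big(\bn\otimes\bn+h^{ij}\partial_i\otimes\partial_j+\mu^2\big)(\omega_2-\widetilde\omega_2)\Big](y,y)\,\dvol_g(y).$$
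We put $O\doteq\{x\in\Sigma\,|\,f(0,x)\neq0\}$, and from now on $c^\pm$ are taken on $O$.
\end{definition}

In any locally covariant renormalization scheme \cite{HW}, the smooth function $t\mapsto\omega(:\!\varepsilon\!:(f_t^2))$ of \eqref{intro} equals $\cE(\omega^t)$ plus a constant which depends neither on $t$ nor on $\omega$.

We now show that $\cE(\omega)$ controls the covariances of $\omega$, with a gain of half a derivative on the frequencies of the wrong sign. The identity \eqref{qei} below comes from Fewster's proof of the quantum energy inequalities \cite{Few}. Related bounds on the field by the stress-energy tensor were obtained by Sanders \cite{San}.

\begin{proposition}\label{coercive}
There is a constant $C_0$ such that $\cE_+(\omega)\doteq\cE(\omega)+C_0\geq1$ for all Hadamard states $\omega$. For each compact $K\subset O$ there is a constant $C_K$, independent of $\omega$, such that all $u\in\cD$ supported in $K$ satisfy
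\begin{equation}\label{bounds}
\lambda^\mp(c^\pm u)\leq C_K\,\cE_+(\omega)\,\|u\|_0^2,\qquad\lambda^\pm(u)\leq C_K\,\cE_+(\omega)\,\|u\|_{1/2}^2 .
\end{equation}
\end{proposition}

\begin{proof}
Cover $\supp f$ by finitely many charts $y=(y^0,\dots,y^n)$ in which $\partial/\partial y^0$ is timelike and future directed. Using a quadratic partition of unity and orthonormal frames, we write
$$\cE(\omega)=\sum_a\int\big[(L_a\otimes L_a)(\omega_2-\widetilde\omega_2)\big](y,y)\,dy .$$
Each $L_a$ is a real differential operator of order at most one, with coefficients compactly supported in one chart. Since $\mu>0$, the $L_a$ span all operators of order at most one at every point where $f\neq0$.

Regard $\Psi_a=L_a\Phi$ as a compactly supported distribution on $\bR^{n+1}$. By the Hadamard condition, $\|\widehat\Psi_a(k)\|$ decreases rapidly in the half-space $k_0\leq0$. The kernel $(L_a\otimes L_a)(\omega_2-\widetilde\omega_2)$ is smooth and symmetric. Hence the difference between $\|\widehat\Psi_a(k)\|^2$ and the same quantity for $\widetilde\omega$ is even in $k$, and its integral over all $k$ is $(2\pi)^{n+1}$ times the integral of the kernel over the diagonal. Therefore, with $C_0$ depending on $\widetilde\omega$ but not on $\omega$,
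\begin{equation}\label{qei}
\cE(\omega)+C_0=1+\frac2{(2\pi)^{n+1}}\sum_a\int_{k_0\leq0}\|\widehat\Psi_a(k)\|^2\,dk .
\end{equation}

Split a test function as $\eta=\eta'+\eta''$, where $\widehat{\eta'}$ and $\widehat{\eta''}$ are the restrictions of $\widehat\eta$ to $k_0\geq0$ and to $k_0<0$. We have $\Psi_a(\eta)=(2\pi)^{-n-1}\int\widehat\eta(k)\widehat\Psi_a(-k)dk$. Thus \eqref{qei} and the Cauchy-Schwarz inequality bound both $\|\Psi_a(\eta')\|^2$ and $\|\Psi_a(\overline{\eta''})\|^2$ by $\cE_+(\omega)\|\eta\|^2_{L^2}$. By the commutation relations and the local $L^2$ boundedness of $G$, the quantities $\|\Psi_a(\eta'')\|^2$ and $\|\Psi_a(\overline{\eta''})\|^2$ differ by at most $C\|\eta''\|_{H^1}^2$. Altogether
\begin{equation}\label{Psi}
\|\Psi_a(\eta)\|^2\leq C\,\cE_+(\omega)\big(\|\eta\|_{L^2}^2+\|\eta''\|^2_{H^1}\big).
\end{equation}

Let $\varphi$ be the solution with data $c^-u$. These data are supported in a compact set $K'\subset O$ which depends only on $K$. Choose $\epsilon>0$ so small that $f$ has no zeros on the part of $J^+(K')\cup J^-(K')$ where $|t|\leq\epsilon$. Let $\theta(t)$ be smooth, equal to $0$ for $t\leq-\epsilon$ and to $1$ for $t\geq\epsilon$. Then $c^-u=u_F$ with $F=[P,\theta]\varphi$. The transpose of $[P,\theta]$ has order one, so it is a combination of the $L_a$ with smooth coefficients on $\{f\neq0\}$. Hence
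$$\Phi(F)=\sum_a\Psi_a(\eta_a),\qquad\eta_a=b_a\varphi,$$
with test functions $b_a$ independent of $u$ and of $\omega$.

The map $u\mapsto\eta_a$ is continuous from $\cH^0_K$ to $L^2$. For every $u\in\cH^0_K$ the wavefront set of $\eta_a$ lies in $k_0>0$, so that $\eta_a''\in H^1$. By the closed graph theorem $\|\eta_a''\|_{H^1}\leq C\|u\|_0$. Now \eqref{Psi} gives the bound on $\lambda^+(c^-u)=\|\Phi(F)\|^2$. The bound on $\lambda^-(c^+u)=\lambda^+(\overline{c^+u})$ follows in the same way, since complex conjugation reverses the wavefront set. The second inequality in \eqref{bounds} is a consequence of the first, because $u=c^+u+c^-u$ and $\lambda^\pm(c^\pm u)=\lambda^\mp(c^\pm u)\pm q(c^\pm u,c^\pm u)$.
\end{proof}

\section{The averaging argument}

In this section $Z$ is non-empty and $f$ is chosen so that $Z\subset O$. A bound on the local energy says nothing about the state far from $O$. We therefore work only with the solutions generated by sources in the tube $\bR\times O$, and we put
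$$\cV\doteq{\rm span}\{U(t)u\,|\,t\in\bR,\ u\in\cD(O)\}\subset\cD .$$

\begin{definition}\label{pair}
A {\bf stationary pair} consists of two positive semi-definite, $U(t)$-invariant Hermitian forms $\lambda^\pm_\infty$ on $\cV$ such that $\lambda_\infty^+-\lambda_\infty^-=q$ and, for every compact $K\subset O$ and all $u\in\cD$ supported in $K$,
\begin{equation}\label{pairbounds}
\lambda_\infty^\mp(c^\pm u)\leq C_K\|u\|_0^2,\qquad\lambda_\infty^\pm(u)\leq C_K\|u\|^2_{1/2}.
\end{equation}
\end{definition}

\begin{lemma}\label{average}
If some Hadamard state $\omega$ satisfies $\liminf_{\tau\to\infty}\tau^{-1}\int_0^\tau\cE(\omega^t)dt<\infty$, then a stationary pair exists.
\end{lemma}

\begin{proof}
Choose $\tau_j\to\infty$ along which the averages of $\cE_+(\omega^t)$ are bounded. Let $w\geq0$ be smooth, with integral $1$ and support in $[\frac13,\frac23]$, and put
$$\lambda_j^\pm(u,v)=\frac1{\tau_j}\int w(t/\tau_j)\,\lambda^\pm\big(U(-t)u,U(-t)v\big)\,dt .$$
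These forms are positive and their difference is $q$. By Proposition \ref{coercive}, applied to $\omega^t$, they satisfy \eqref{pairbounds} uniformly in $j$.

Let $u=\sum_iU(s_i)u^i$ with $u^i\in\cD(O)$. The same proposition gives $\lambda^\pm(U(-t)u)\leq C\sum_i\cE_+(\omega^{t-s_i})$. Hence $\tau_j^{-1}\int_{\tau_j/4}^{3\tau_j/4}\lambda^\pm(U(-t)u)\,dt$ is bounded in $j$, and so is $\lambda^\pm_j(u)$. Since $w$ is Lipschitz, it also follows that $\lambda_j^\pm(U(s)u)-\lambda_j^\pm(u)=O(1/\tau_j)$ for fixed $s$. The pointwise limits of $\lambda_j^\pm$ on $\cV\times\cV$ along a free ultrafilter form a stationary pair.
\end{proof}

Suppose now that a stationary pair is given. Let $\cK$ be the Hilbert space obtained from $(\cV,\lambda_\infty^++\lambda_\infty^-)$ by quotient and completion, and let $J:\cV\to\cK$ be the canonical map. By \eqref{pairbounds}, $J$ extends continuously to $\cH^{1/2}_K$ for all compact $K\subset O$. There is a self-adjoint contraction $Q$ on $\cK$ such that
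$$q(u,v)=\langle Ju,QJv\rangle,\qquad\lambda^\pm_\infty(u,v)=\tfrac12\langle Ju,(1\pm Q)Jv\rangle .$$
The evolution induces a unitary group which commutes with $Q$. For $u\in\cD(O)$ and small $t$, the curve $U(t)u$ is smooth in $\cD(O)$. Hence the group is strongly continuous and we can write $JU(t)=e^{-itA}J$, with $A$ self-adjoint and $AJ=JH$ on $\cV$. Being dense and invariant, $J\cV$ is a core for $A$. We give $D(A)$ the graph norm.

By duality, the formula
$$q(u,Rv)=\langle Ju,Qv\rangle,\qquad u\in\cD(O),\ v\in\cK,$$
defines a continuous map $R:\cK\to\cH^{1/2}_\loc(O)$, and $RJu=u|_O$ for $u\in\cV$. Fix a real $\chi\in C_0^\infty(O)$ equal to $1$ near $Z$, and enlarge $r_0$ so that $\chi=0$ on $\Sigma_\infty$. The bounded operators
$$\Xi\doteq J\chi R,\qquad Y\doteq1-\Xi$$
on $\cK$ satisfy $\Xi Ju=J\chi u$ and $YJu=J(1-\chi)u$ for $u\in\cV$. The next lemma is the form in which we use the ultraviolet bounds \eqref{pairbounds}.

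\begin{lemma}\label{commutator}
Let $c=c^+-c^-$. The operator $QJ-Jc$ is compact from $\cH^{1/2}_K$ to $\cK$ for every compact $K\subset O$. The commutator $[Q,\Xi]$ is compact on $\cK$.
\end{lemma}

\begin{proof}
Since $(1\mp Q)^2\leq2(1\mp Q)$, we have $\|(1\mp Q)Jc^\pm u\|^2\leq4\lambda_\infty^\mp(c^\pm u)$. From the identity $QJ-Jc=(Q-1)Jc^++(Q+1)Jc^-$ and from \eqref{pairbounds} we get
\begin{equation}\label{QJ}
\|(QJ-Jc)u\|\leq C_K\|u\|_0 .
\end{equation}
The first claim follows, because $\cH^{1/2}_K$ embeds compactly in $\cH^0_K$. In particular $Q\Xi-Jc\chi R$ is compact.

Let $c^\dagger$ be the adjoint of $c$ with respect to $q$. For $u\in\cD(O)$ and $v\in\cK$, \eqref{QJ} gives
$$q(u,\chi RQv)=\langle QJ\chi u,Qv\rangle=q(u,\chi c^\dagger Rv)+O(\|\chi u\|_0\|v\|).$$
Thus $\chi RQ-\chi c^\dagger R$ is bounded from $\cK$ to $\cH^1_{\supp\chi}$, and $\Xi Q-J\chi c^\dagger R$ is compact. Finally, \eqref{cpm} shows that $c^\dagger$ and $c$ have the same principal symbol. Hence $c\chi-\chi c^\dagger$ maps $\cH^{1/2}_\loc(O)$ continuously to $\cH^{3/2}_K$ for some compact $K\subset O$, and $J(c\chi-\chi c^\dagger)R$ is compact as well.
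\end{proof}

We can now prove that no negative charge at frequencies above $m$ is visible from the exterior.

\begin{proposition}\label{positivity}
For every stationary pair and every $u\in\cD(O\cap\ext)$,
$$\one_{[-1,0)}(Q)\,\one_{(m,\infty)}(A)\,Ju=0 .$$
\end{proposition}

\begin{proof}
We begin by extending $R$ to the whole of $\Sigma$. By \eqref{H}, the commutator $[H,\chi]$ is continuous on $\cH^{1/2}_\loc$, and its coefficients are supported in $\supp d\chi$. On $J\cV$ we have
\begin{equation}\label{AXi}
A\Xi-\Xi A=J[H,\chi]R,
\end{equation}
and the right hand side is bounded. As $J\cV$ is a core, $\Xi$ and $Y$ are bounded on $D(A)$ and \eqref{AXi} holds there. For $u\in\cV$,
$$E\big((1-\chi)u\big)=\langle YJu,QAYJu\rangle\leq C\|Ju\|^2_{D(A)} .$$
On data supported in $\supp(1-\chi)$ the energy is a positive form. It dominates the squares of all seminorms of $\cH^1_\loc(\Sigma)$, by the Poincar\'e inequality, since $\Sigma$ is connected and these data vanish on a fixed open set. Writing $u=\chi RJu+(1-\chi)u$, we see that $Ju\mapsto u$ extends to a continuous map $\widetilde R:D(A)\to\cH^{1/2}_\loc(\Sigma)$. By density it agrees with $R$ on $O$, and it satisfies
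\begin{equation}\label{extenergy}
\widetilde Re^{-itA}=U(t)\widetilde R,\qquad E\big((1-\chi)\widetilde Rv\big)=\langle Yv,QAYv\rangle .
\end{equation}

Let $I\subset(m,\infty)$ be a compact interval and put
$$\cN\doteq\one_{[-1,0)}(Q)\one_I(A)\,\cK,\qquad Bv\doteq(\widetilde Rv)_0\quad(v\in\cN).$$
The operator $A$ is bounded and invertible on $\cN$. By \eqref{extenergy}, $Be^{-itA}v$ solves the field equation, and by \eqref{H}
\begin{equation}\label{BA}
-iBAv=\beta(Bv)+N(\widetilde Rv)_1 .
\end{equation}
The first part of Proposition \ref{compactfamily} shows that $\widetilde R$ maps $\cN$ continuously to data which are smooth near $\supp d\chi$. Hence the operator \eqref{AXi} is compact on $\cN$.

Let $S$ be the self-adjoint operator $-QA$, defined by the joint functional calculus. Its restriction $S_0$ to $\cN$ is bounded and {\em non-negative}. By Lemma \ref{commutator} and the previous paragraph,
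$$SY-YS_0=Q[A,\Xi]+[Q,\Xi]A$$
is compact from $\cN$ to $\cK$. For non-real $z$ the same is then true of
$$(S-z)^{-1}Y-Y(S_0-z)^{-1}=-(S-z)^{-1}(SY-YS_0)(S_0-z)^{-1}.$$
By the Stone-Weierstrass theorem, $\varphi(S)Y-Y\varphi(S_0)$ is compact for every continuous $\varphi$ which vanishes at infinity. Choose $\varphi\geq0$ with $\varphi(S_0)=S_0$. If $v_j\in\cN$ tends weakly to $0$, then
$$0\leq E\big((1-\chi)\widetilde Rv_j\big)=-\langle Yv_j,SYv_j\rangle=-\langle Yv_j,\varphi(S)Yv_j\rangle+o(1)\leq o(1).$$
It follows that $v\mapsto d(Bv)$ and $v\mapsto(\widetilde Rv)_1$ are compact from $\cN$ to $L^2(\Sigma_\infty)$. By \eqref{BA} so is $BA$, and hence so is $B$. Thus $B$ is compact from $\cN$ to $H^1(\Sigma_\infty)$.

The second part of Proposition \ref{compactfamily} and \eqref{BA} now give $\widetilde Rv=0$ on $\ext$ for all $v\in\cN$. For $u\in\cD(O\cap\ext)$ we conclude that $\langle Ju,Qv\rangle=q(u,\widetilde Rv)=0$. Since $Q\cN$ is dense in $\cN$ and $I$ is arbitrary, the statement follows.
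\end{proof}

Our main result is obtained by testing this proposition on the wave packets of Section 2.

\begin{theorem}\label{main}
Let $(M,g,V)$ be admissible and suppose that the outer ergosurface has a regular point. Let $\mu>0$, and let $f\in C_0^\infty(M)$ be real and without zeros on $\{0\}\times Z$. Then every Hadamard state $\omega$ on $\mathcal A$ satisfies
$$\lim_{\tau\to\infty}\frac1\tau\int_0^\tau\cE(\omega^t)\,dt=+\infty .$$
In particular, no Hadamard state is invariant under the flow of $T$, or even under a single non-trivial time translation.
\end{theorem}

\begin{proof}
Otherwise Lemma \ref{average} provides a stationary pair. Let $\phi_k$, $u_k(t)$ and $\sigma$ be as in Proposition \ref{packets}, and put $v_k=Ju_k(0)$. This is a bounded sequence in $\cK$. By Proposition \ref{positivity}, $\one_{(m,\infty)}(A)v_k$ lies in the spectral subspace on which $0\leq Q\leq1$. We have $\partial_tu_k+iHu_k=(0,NP\phi_k)$, so Duhamel's formula and the unitarity of $e^{-itA}$ give
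\begin{equation}\label{duhamel}
\|e^{-itA}v_k-Ju_k(t)\|\leq C\int_{|t'|\leq|t|}\|P\phi_k(t')\|_{H^{-1/2}}\,dt' .
\end{equation}
Choose a non-zero $\varphi\in C_0^\infty((m,\infty))$ with $\varphi\geq0$, and write $\varphi(\nu)=\int\check\varphi(s)e^{-is\nu}ds$.

In case (a), the function $\varphi(k^{-1/3}\,\cdot\,)$ is also supported in $(m,\infty)$. By \eqref{duhamel}, for each $s$,
$$\langle v_k,Qe^{-isk^{-1/3}A}v_k\rangle=q\big(u_k(0),u_k(k^{-1/3}s)\big)+o(1),$$
and the left hand side is bounded uniformly in $s$ and $k$. Integrating against $\check\varphi$, we obtain by dominated convergence
$$0\leq\langle v_k,Q\,\varphi(k^{-1/3}A)v_k\rangle\longrightarrow-\int\varphi(\nu)\sigma(\nu)\,d\nu<0,$$
which is a contradiction.

In case (b), the operator $\frac12(1-Q)J-Jc^-$ is compact by Lemma \ref{commutator}, and $u_k(s)$ tends weakly to $0$. Together with \eqref{duhamel}, this gives
$$\tfrac12\langle v_k,Q(1-Q)e^{-isA}v_k\rangle=q\big(u_k(0),c^-u_k(s)\big)+o(1).$$
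As before we reach a contradiction:
$$0\leq\tfrac12\langle v_k,Q(1-Q)\varphi(A)v_k\rangle\longrightarrow-\int\varphi(\nu)\sigma(\nu)\,d\nu<0 .$$
The last assertion holds because $\cE(\omega^t)$ would be periodic for an invariant state.
\end{proof}

Since the theorem concerns all Hadamard states, it constrains the backreaction problem even if the state does not share the symmetry of the metric.

\begin{corollary}\label{semiclassical}
Under the hypotheses of Theorem \ref{main}, let $V=m^2>0$. Then in no Hadamard state is the renormalized energy density $\omega(:\!T_{ab}\!:)\bn^a\bn^b$ bounded above on $\bR\times O'$, for any neighbourhood $O'$ of $Z$. In particular $g$ does not solve the semiclassical Einstein equation with this field as a source, for any Hadamard state and any values of the renormalization constants. This remains true if one adds matter whose energy density is bounded below on $\bR\times O'$.
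\end{corollary}

\begin{proof}
Take $\mu=m$ and $f$ supported in $\bR\times O'$. The energy density smeared with $f_t^2$ is $\cE(\omega^t)$ plus a constant, so it is not bounded above. All geometric terms of the equation are independent of $t$.
\end{proof}

\section{Invariant Hadamard states -- necessary and sufficient conditions}

We return to the question of \cite{DD}. The positive half of the answer is the usual construction of the ground state \cite{Kay}. We recall it in order to include the massless case.

\begin{lemma}\label{ground}
Let $T$ be timelike everywhere and $V\geq0$. Suppose that $n\geq3$ or that $V$ does not vanish identically. Then there is a quasi-free Hadamard state which is invariant under all isometries preserving $T$ and $V$.
\end{lemma}

\begin{proof}
The form $E(u,v)=q(u,Hv)$ is positive on $\cD$. It bounds the $L^2$ norm of $u_0$ on some open set, either by Hardy's inequality on $\Sigma_\infty$ or through the potential term. By the Poincar\'e inequality, its norm dominates the seminorms of $\cH^1_\loc$. On the completion of $\cD$ the evolution is unitary, and $\cD$ is a core for its generator, which we still call $H$.

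For $u\in\cD$ the functional $q(u,\cdot)$ is continuous in the energy norm. Thus $q(u,\cdot)=E(\widetilde u,\cdot)$ for a vector $\widetilde u$ which depends continuously on $u$. From $E(\widetilde u,Hv)=E(u,v)$ we get $\widetilde u\in D(H)$ and $H\widetilde u=u$. Put
$$\lambda^\pm(u,v)=E\big(\widetilde u,\max(\pm H,0)\,\widetilde v\big).$$
These forms are positive and continuous, and their difference is $q$. Complex conjugation reverses the sign of $H$, so $\lambda^-(u,v)=\lambda^+(\overline v,\overline u)$. They are therefore the covariances of a quasi-free ground state. A ground state for an everywhere timelike Killing field, with distributional two-point function, is a Hadamard state \cite{SV}. An isometry preserving $T$ and $V$ acts on the solutions, leaves $q$ unchanged and commutes with $H$. Hence it preserves the state.
\end{proof}

\begin{theorem}\label{class}
Let $n\geq3$, let $(M,g,0)$ be admissible, and let $0$ be a regular value of $g(T,T)$. For the operators $-\Box_g+m^2$ the following statements are equivalent:
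\begin{enumerate}
\item For some $m\geq0$ there is a Hadamard state invariant under the flow of $T$.
\item For every $m\geq0$ there is a quasi-free Hadamard state invariant under all isometries which preserve $T$.
\item $T$ is timelike everywhere.
\end{enumerate}
\end{theorem}

\begin{proof}
The triple $(M,g,m^2)$ is admissible for all $m\geq0$. By Lemma \ref{ground}, {\em 3.} implies {\em 2.}, which in turn implies {\em 1.} If {\em 3.} fails, then $\ext$ is a proper open subset of the connected manifold $\Sigma$. Its boundary is non-empty and consists of regular points, so Theorem \ref{main} excludes {\em 1.}
\end{proof}

In the presence of an ergoregion, the extended M\o ller operator of \cite{DD} still transports Hadamard states from one mass to another. Theorem \ref{class} shows that no adiabatic limit, and no other procedure, can turn these into stationary Hadamard states.

\begin{remark}
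The compactness of $Z$ cannot be dropped. The exterior of a subextremal rotating Kerr black hole, foliated by Boyer-Lindquist time, satisfies all other hypotheses of Theorem \ref{main}, and the massless field has a stationary Hadamard state on it \cite{HK}. There the ergoregion extends to the horizon, through which negative energy can leave. In a non-singular black hole such as that of Remark \ref{examples}, the interior is spatially bounded and this way out is closed.
\end{remark}

\begin{remark}
Three points are left open. We do not treat outer ergosurfaces on which the differential of $g(T,T)$ vanishes identically, such as extremal horizons. Degenerate {\em inner} horizons, as in the models studied in \cite{McM}, are no obstacle to the proof. Secondly, the argument gives no rate of divergence. Finally, we need $\mu>0$ in Definition \ref{energy}. For the massless, minimally coupled field, Theorem \ref{main} therefore shows that at least one of the energy density and the Wick square is unbounded, without deciding which.
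\end{remark}

\begin{thebibliography}{99}\small

\bibitem{Ar} N.~Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. {\bf 36} (1957) 235.

\bibitem{AM} A.~Ashtekar and A.~Magnon, C. R. Acad. Sci. Paris S\'er. A {\bf 281} (1975) 875.

\bibitem{CDLV} R.~Carballo-Rubio, F.~Di Filippo, S.~Liberati and M.~Visser, \emph{Semiclassical regularity of compact trapped regions: From dynamical horizons to inner extremality}, arXiv:2607.03916.

\bibitem{DD} C.~Dappiaggi and N.~Drago, \emph{Constructing Hadamard states via an extended M\o ller operator}, Lett. Math. Phys. {\bf 106} (2016) 1587, arXiv:1506.09122.

\bibitem{DG} N.~Drago and C.~G\'erard, \emph{On the adiabatic limit of Hadamard states}, Lett. Math. Phys. {\bf 107} (2017) 1409.

\bibitem{Few} C.~J.~Fewster, \emph{A general worldline quantum inequality}, Class. Quantum Grav. {\bf 17} (2000) 1897.

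\bibitem{FH} K.~Fredenhagen and R.~Haag, \emph{On the derivation of Hawking radiation associated with the formation of a black hole}, Commun. Math. Phys. {\bf 127} (1990) 273.

\bibitem{Fr} J.~L.~Friedman, \emph{Ergosphere instability}, Commun. Math. Phys. {\bf 63} (1978) 243.

\bibitem{FrH} R.~Froese and I.~Herbst, \emph{Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators}, Commun. Math. Phys. {\bf 87} (1982) 429.

\bibitem{FNW} S.~A.~Fulling, F.~J.~Narcowich and R.~M.~Wald, \emph{Singularity structure of the two-point function in quantum field theory in curved spacetime, II}, Ann. Phys. {\bf 136} (1981) 243.

\bibitem{GOW} C.~G\'erard, O.~Oulghazi and M.~Wrochna, \emph{Hadamard states for the Klein-Gordon equation on Lorentzian manifolds of bounded geometry}, Commun. Math. Phys. {\bf 352} (2017) 519.

\bibitem{GW} C.~G\'erard and M.~Wrochna, \emph{Construction of Hadamard states by pseudo-differential calculus}, Commun. Math. Phys. {\bf 325} (2014) 713.

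\bibitem{HK} D.~H\"afner and C.~Klein, \emph{The Unruh state for bosonic Teukolsky fields on subextreme Kerr spacetimes}, arXiv:2602.09796.

\bibitem{HW} S.~Hollands and R.~M.~Wald, \emph{Local Wick polynomials and time ordered products of quantum fields in curved spacetime}, Commun. Math. Phys. {\bf 223} (2001) 289.

\bibitem{HWZ} S.~Hollands, R.~M.~Wald and J.~Zahn, \emph{Quantum instability of the Cauchy horizon in Reissner-Nordstr\"om-deSitter spacetime}, Class. Quantum Grav. {\bf 37} (2020) 115009.

\bibitem{Kang} G.~Kang, \emph{Quantum aspects of ergoregion instability}, Phys. Rev. D {\bf 55} (1997) 7563, arXiv:gr-qc/9701040.

\bibitem{Kato} T.~Kato, \emph{Growth properties of solutions of the reduced wave equation with a variable coefficient}, Comm. Pure Appl. Math. {\bf 12} (1959) 403.

\bibitem{Kay} B.~S.~Kay, \emph{Linear spin-zero quantum fields in external gravitational and scalar fields, I}, Commun. Math. Phys. {\bf 62} (1978) 55.

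\bibitem{KW} B.~S.~Kay and R.~M.~Wald, \emph{Theorems on the uniqueness and thermal properties of stationary, nonsingular, quasifree states on spacetimes with a bifurcate Killing horizon}, Phys. Rep. {\bf 207} (1991) 49.

\bibitem{MDO} A.~L.~Matacz, P.~C.~W.~Davies and A.~C.~Ottewill, \emph{Quantum vacuum instability near rotating stars}, Phys. Rev. D {\bf 47} (1993) 1557.

\bibitem{McM} T.~McMaken, \emph{Semiclassical instability of inner-extremal regular black holes}, Phys. Rev. D {\bf 107} (2023) 125023, arXiv:2303.03562.

\bibitem{Mos} G.~Moschidis, \emph{A proof of Friedman's ergosphere instability for scalar waves}, Commun. Math. Phys. {\bf 358} (2018) 437, arXiv:1608.02035.

\bibitem{PSV} N.~Pinamonti, K.~Sanders and R.~Verch, \emph{Local incompatibility of the microlocal spectrum condition with the KMS property along spacelike directions in quantum field theory on curved spacetime}, Lett. Math. Phys. {\bf 109} (2019) 1735.

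\bibitem{Rad} M.~J.~Radzikowski, \emph{Micro-local approach to the Hadamard condition in quantum field theory on curved space-time}, Commun. Math. Phys. {\bf 179} (1996) 529.

\bibitem{SV} H.~Sahlmann and R.~Verch, \emph{Passivity and microlocal spectrum condition}, Commun. Math. Phys. {\bf 214} (2000) 705.

\bibitem{San} K.~Sanders, \emph{Stress tensor bounds on quantum fields}, Commun. Math. Phys. {\bf 405} (2024) 132.

\bibitem{SVW} A.~Strohmaier, R.~Verch and M.~Wollenberg, \emph{Microlocal analysis of quantum fields on curved space-times: Analytic wave front sets and Reeh-Schlieder theorems}, J. Math. Phys. {\bf 43} (2002) 5514.

\end{thebibliography}

\end{document}
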